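\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\bH}{\mathbf H}
\newcommand{\x}{\mathbf x}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\tA}{\tilde A}
\newcommand{\td}{\tilde d}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\Tr}{Tr}
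\DeclareMathOperator{\Law}{Law}

\title{Exponential ergodicity for stochastic multi--layer quasi--geostrophic models without a passivity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasi--geostrophic model with two or more layers is studied on a periodic domain, with additive white-in-time noise in the top layer only. It is shown that there is a unique invariant measure, that it has full support, and that the Markov semigroup has a spectral gap on a space of H\"older continuous functions. The viscosity may be arbitrarily small, the bottom friction may vanish, and a deterministic force of any size may act on every layer. Three forced real Fourier modes suffice, whatever the parameters and the number of layers. This removes the passivity condition from the theorem of Carigi, Br\"ocker and Kuna and answers the two questions they left open. The main step is to show how viscosity carries the randomness into the unforced layers, which advection alone cannot do.
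\end{abstract}

\paragraph{Keywords:} degenerate noise; spectral gap; controllability; stochastic geophysical flow models.
\paragraph{AMS Subject Classification:} \textit{Primary:} 37L40, 60H15 \textit{Secondary:} 76U60, 93B05

\section{Introduction}

This paper concerns the long time statistics of the quasi--geostrophic (QG) model with $N\ge2$ layers, when a random force is applied to the uppermost layer only. We prove that the model is exponentially ergodic for all values of its physical parameters. That is, it has exactly one invariant probability measure, and the law of every solution approaches this measure exponentially fast.

Layered QG models are a standard reduced description of rotating stratified flow at mid latitudes \cite{Vallis}. Noise in the top layer represents the fluctuating wind stress on the ocean. The question is whether such surface fluctuations are enough to make the deep layers forget their initial state.

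For a single layer, ergodicity was proved by Duan and Goldys \cite{DG}. The two--layer model with noise on top was analysed by Chueshov, Duan and Schmalfuss \cite{CDS} by means of determining functionals, and invariant measures for an inviscid multi--layer model were constructed in \cite{BGLR}. The closest work to ours is that of Carigi, Br\"ocker and Kuna \cite{CBK}. Using the generalised couplings of \cite{BKS}, they obtained a spectral gap for two layers, with a view to response theory \cite{CKB}. Their theorem requires the lower layer to be passive: the bottom friction $r$ must exceed a threshold $r_0$, which grows with the forcing and diverges as the viscosity $\nu$ tends to zero. In addition, the noise must act on the first $n$ eigenfunctions of $-\Delta$, where the $n$-th eigenvalue exceeds $2r/\nu$. They ask whether the gap persists without any condition on the dissipation, and whether more layers can be treated without strong friction in each unforced one. To our knowledge both questions have remained open. We answer both in the affirmative.

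Without passivity one has to use the hypoelliptic theory that Mattingly and Pardoux \cite{MP} and Hairer and Mattingly \cite{HM06,HM08} developed for the 2D Navier--Stokes equations. It was extended to the Boussinesq system, with noise in the temperature only, in \cite{FGRT}. For bounded noise, Kuksin, Nersesyan and Shirikyan \cite{KNS} replaced quantitative bounds on the Malliavin matrix by compactness and a dense range condition. For Brownian noise this was done recently by Lian, Liu and Lu \cite{LLL} and by Liu and Lu \cite{LL}; see also \cite{LinLL} for the primitive equations. These works reduce a spectral gap to two properties of the equation at hand: the derivative of the solution with respect to the noise has dense range, and the system is suitably controllable.

Establishing these two properties for layered QG models is our main contribution. The difficulty is that advection only rearranges the potential vorticity within each layer. The states with no potential vorticity below the top layer are therefore invariant under the nonlinearity, and the usual saturation by quadratic interactions never leaves the top layer. The lower layers feel the noise only through the flow which the top layer induces in them, and the resulting directions depend on the state. For two layers we show by an energy identity that these directions span the lower layer at every state. For more layers we compute their Lie brackets. The induced flow decays strictly with depth, which separates the layers from one another. Within each layer, viscosity produces a Jordan block, from which a constant direction can be extracted.

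\paragraph{Overview of the results}
In Section~\ref{sec:model} we introduce the model
\begin{equation}\label{eq:QG}
dq_j+J(\psi_j,q_j+\beta x_2)\,dt=\big(\nu\Delta^2\psi_j-r\delta_{jN}\Delta\psi_j+f_j\big)\,dt+\delta_{j1}\,dW,
\end{equation}
$j=1,\dots,N$, for the potential vorticities $q_j$ and streamfunctions $\psi_j$, and we collect the properties of its solutions. Section~\ref{sec:method} gives a criterion for a spectral gap, which is a variant of the one in \cite{LL}. In Section~\ref{sec:gap} we verify the criterion and obtain the following result.

\begin{mainthm}[See Section~\ref{sec:gap} for the precise statement]
Let $N\ge2$, $\nu>0$, $r\ge0$, $\beta\in\R$ and $f\in\bH^{-2}$. Suppose that the range of the covariance of $W$ contains $\cos x_1$, $\sin x_1$ and $\cos(x_1+x_2)$. If $N\ge3$, suppose also that $f$ and $W$ are smooth in space. Then \eqref{eq:QG} has a unique invariant measure, this measure has full support, and the transition probabilities satisfy
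\[
W_{\td}\big(P_t(x,\cdot),P_t(y,\cdot)\big)\le Ce^{-\gamma t}\,\td(x,y)
\]
for some $C,\gamma>0$, all states $x,y$ and all $t\ge0$.
\end{mainthm}

The phase space and the semimetric $\td$ are those of \cite{CBK}, and for $N=2$ we assume no more regularity of the data than is assumed there. The theorem becomes false if three plane waves are replaced by two (Remark~\ref{rem:three}).

\section{The stochastic multi--layer QG model}\label{sec:model}

\subsection{Mathematical setup and notation}

Let $\cD=(\R/2\pi\Z)^2$, with points $\x=(x_1,x_2)$; other periods reduce to this one by rescaling. All function spaces consist of functions with zero mean, and $J(a,b)=\nabla^\perp a\cdot\nabla b=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$. The layers have depths $h_j>0$, normalised so that $\sum_jh_j=1$. They are coupled through constants $p_1,\dots,p_{N-1}>0$:
\begin{equation}\label{eq:PV}
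q_j=\Delta\psi_j+\frac{p_{j-1}}{h_j}(\psi_{j-1}-\psi_j)+\frac{p_j}{h_j}(\psi_{j+1}-\psi_j),\qquad p_0=p_N=0.
\end{equation}
For $N=2$ and $f_2=0$, equations \eqref{eq:QG}--\eqref{eq:PV} are the model of \cite{CBK}.

We write $(u,v)=\sum_jh_j\int u_jv_j\,d\x$, and $\bH^s=(H^s)^N$ with norm $\|u\|_s^2=((-\Delta)^su,u)$. Relation \eqref{eq:PV} reads $q=-\tA\psi$, where $\tA$ is symmetric and
\[
(\tA\psi,\psi)=\|\psi\|_1^2+\sum_{j<N}p_j\|\psi_j-\psi_{j+1}\|_{L^2}^2 .
\]
Thus $\tA:\bH^{s+2}\to\bH^s$ is an isomorphism, and we put $\psi^u=-\tA^{-1}u$. We work in the triple $\cV=\bH^0\subset\cH=\bH^{-1}\subset\cV'=\bH^{-2}$, with
\[
\langle u,v\rangle=(u,\tA^{-1}v),\qquad |u|^2=\langle u,u\rangle,\qquad \|u\|=\|\psi^u\|_2 .
\]
These are equivalent norms on $\cH$ and $\cV$ respectively, and $|u|^2\le a_0\|u\|^2$ for some $a_0>0$. The letters $x,y$ denote elements of $\cH$. A scalar function $g$ is identified with the top layer state $(g,0,\dots,0)$.

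Set $L_j=\beta\partial_1-\nu\Delta^2+r\delta_{jN}\Delta$ and
\[
(\cL u)_j=L_j\psi_j^u,\qquad B(u,v)_j=\tfrac12\big(J(\psi^u_j,v_j)+J(\psi^v_j,u_j)\big).
\]
Then \eqref{eq:QG} becomes
\begin{equation}\label{eq:abs}
dq+\big(\cL q+B(q,q)\big)\,dt=f\,dt+dW .
\end{equation}
We have $\langle\cL u,u\rangle\ge\nu\|u\|^2$, and $\cL+\nu\Delta$ is bounded on every $\bH^s$.

\begin{lemma}\label{lem:B}
For $u,v,z\in\cV$ and smooth $\xi$,
\begin{gather}
\langle B(u,u),u\rangle=0,\qquad 2\langle B(u,v),v\rangle=-\langle B(v,v),u\rangle,\label{eq:B1}\\
|\langle B(u,v),z\rangle|\le C\big(|u|\,\|u\|\,|v|\,\|v\|\big)^{1/2}\|z\|,\label{eq:B2}\\
|\langle B(u,v),\xi\rangle|\le C|u|\,|v|\,\|\xi\|_2,\label{eq:B3}\\
|\langle B(\xi,v),z\rangle|\le C_\xi\min\big(\|v\|\,|z|,\ |v|\,\|z\|\big).\label{eq:B4}
\end{gather}
\end{lemma}

\begin{proof}
The first identity follows from $\int J(a,b)a=0$, and the second follows by polarisation. By \eqref{eq:PV} and the identity $J(a,\Delta a)=\operatorname{curl}\operatorname{div}(\nabla^\perp a\otimes\nabla^\perp a)$,
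\[
|\langle B(u,v),z\rangle|\le C\int|\nabla\psi^u|\,|\nabla\psi^v|\,\big(|\nabla^2\psi^z|+|\psi^z|\big)\,d\x .
\]
Ladyzhenskaya's inequality now gives \eqref{eq:B2}, and $H^2\subset L^\infty$ gives \eqref{eq:B3}. Finally, $B(\xi,\cdot)$ has order one, so it maps $\cV$ to $\cH$ and $\cH$ to $\cV'$. This is \eqref{eq:B4}.
\end{proof}

We fix $k_0>0$ such that $|\langle B(v,v),z\rangle|\le k_0|v|\,\|v\|\,\|z\|$, and put $k_B=k_0^2/(2\nu)$.

For $k\in\Z^2\setminus\{0\}$ let $e_k=e^{\mathrm ik\cdot\x}$. The top layer state $e_k$ has streamfunction $\psi_j^{e_k}=-c_j(k)e_k$, with real coefficients that depend only on $|k|$.

\begin{lemma}\label{lem:green}
We have $c_1(k)>c_2(k)>\dots>c_N(k)>0$, and $c_1(k)$ is strictly decreasing in $|k|$.
\end{lemma}

\begin{proof}
With $\lambda=|k|^2$, the coefficients solve
\[
\lambda h_jc_j+p_{j-1}(c_j-c_{j-1})+p_j(c_j-c_{j+1})=h_1\delta_{j1}.
\]
Summing over $j>i$ gives $p_i(c_i-c_{i+1})=\lambda\sum_{j>i}h_jc_j$ for $1\le i<N$. By downward induction, all $c_i$ and all $c_i-c_{i+1}$ have the sign of $c_N$. This sign is positive, because $\lambda\sum_jh_jc_j=h_1$. Moreover, $c_1$ is a diagonal entry of $(\lambda+K)^{-1}$ for a matrix $K$ which is symmetric and nonnegative in the scalar product with weights $h_j$. So it decreases strictly with $\lambda$.
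\end{proof}

\subsection{The stochastic forcing}

Let $W$ be an $L^2$-valued Wiener process with trace class covariance $Q$, and let $U=(\ker Q)^\perp$ be the closure of the range of $Q$. We do not require $Q$ to commute with $\Delta$. A \emph{plane wave} is a real multiple of $\cos(k\cdot\x+\vartheta)$, with $k\in\Z^2\setminus\{0\}$ and $\vartheta\in\R$. We denote by $\cG$ the set of plane waves in $U$.

\paragraph{Condition F.} At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\cG$ contains $\cos x_1$, $\sin x_1$ and $\cos(x_1\pm x_2+\vartheta)$, for one choice of the sign and of $\vartheta$.
\item $\cG$ contains $\cos(k\cdot\x)$ and $\sin(k\cdot\x)$ for all $k$ in a finite set $\cZ_0=-\cZ_0\subset\Z^2\setminus\{0\}$ which generates the group $\Z^2$ and contains two vectors of different lengths.
\end{enumerate}

Alternative (b) is the condition of \cite{HM06}. Let $\Omega_T=\{w\in C([0,T];U):w(0)=0\}$ with the supremum norm, let $\Omega=\Omega_1$, and let $\bP$ be the law of $W$ on $\Omega$. Since $Q$ is injective on $U$, the Cameron--Martin space of $\bP$ is dense in $\Omega$, and $\bP$ has full support.

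We denote time increments by $[v]_\delta(t)=v(t+\delta)-v(t)$. The next lemma plays the role of the non-adapted quadratic variation lemma of \cite{MP}. We use an $L^1$ version because our solutions have little regularity.

\begin{lemma}\label{lem:rough}
There is a set $\Omega_*\subset\Omega$ with $\bP(\Omega_*)=1$ and the following property. If $w\in\Omega_*$ and $b\in L^2(0,1;L^2)$ satisfy
\[
\int_0^{1-\delta}\big|(b(t),[w]_\delta(t))_{L^2}\big|\,dt=o(\delta^{1/2})\qquad\text{as }\delta\to0,
\]
then $b(t)\perp U$ for almost every $t$.
\end{lemma}

\begin{proof}
Let $I_n(b)$ be the integral for $\delta=2^{-n}$, divided by $\delta^{1/2}$. Suppose first that $b$ is bounded and deterministic. The values of the integrand at times more than $\delta$ apart are independent, so $I_n(b)$ has variance $O(2^{-n})$. Hence, almost surely,
\begin{equation}\label{eq:LLN}
\lim_nI_n(b)=\lim_n\E I_n(b)=\sqrt{2/\pi}\int_0^1\|Q^{1/2}b(t)\|_{L^2}\,dt .
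\end{equation}
For the same reason $\delta^{-1}\int_0^{1-\delta}\|[w]_\delta\|_{L^2}^2\,dt\to\Tr Q$ almost surely along $\delta=2^{-n}$. Let $\Omega_*$ be the event on which this convergence holds and \eqref{eq:LLN} holds for a countable dense set of bounded $b$. On $\Omega_*$ the functionals $I_n$ are uniformly Lipschitz on $L^2(0,1;L^2)$, so \eqref{eq:LLN} holds for every $b$. If the limit is zero, then $b(t)\in\ker Q$ for almost every $t$.
\end{proof}

\subsection{Solutions of the stochastic multi--layer model}

We solve \eqref{eq:abs} path by path. For $w\in\Omega_T$ write $q=u+w$, where
\begin{equation}\label{eq:u}
\dot u+\cL(u+w)+B(u+w,u+w)=f,\qquad u(0)=x.
\end{equation}
Let $\cX_T=L^2(0,T;\cV)\cap H^1(0,T;\cV')$, which embeds in $C([0,T];\cH)$. We call $w$ \emph{smooth in space} if it is continuous with values in every $H^m$.

\begin{theorem}\label{thm:sol}
Let $f\in\bH^{-2}$. For $x\in\cH$ and $w\in\Omega_T$, equation \eqref{eq:u} has a unique solution $u\in\cX_T$. Put $S_T(x,w)=q(T)$.
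\begin{enumerate}[label=(\roman*)]
\item If $q$ and $\tilde q$ have the same $w$ and initial values $x$ and $y$, then
\[
|q(t)-\tilde q(t)|^2\le|x-y|^2\exp\Big(k_B\int_0^t\|q\|^2ds\Big).
\]
\item The map $S_T:\cH\times\Omega_T\to\cH$ is $C^1$. It sends the product of a bounded set and a compact set to a relatively compact set.
\item If $f$ and $w$ are smooth in space, then $u\in C^1((0,T);\bH^m)$ for all $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:B},
\[
|\langle B(u+w,u+w),u\rangle|\le k_0|u|\,\|u\|\,\|w\|+C\|w\|^2\|u\|.
\]
Hence $\frac{d}{dt}|u|^2+\nu\|u\|^2\le C(1+|u|^2)$, with $C$ depending on $\sup_t\|w\|$. Together with \eqref{eq:B2}, this bounds $u$ in $\cX_T$, uniformly on bounded sets of $(x,w)$. Existence follows by Galerkin approximation, as for the 2D Navier--Stokes equations \cite[Chapter~III]{Temam}.

(i) By \eqref{eq:B1}, the difference $v=\tilde q-q$ satisfies
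\[
\tfrac12\tfrac{d}{dt}|v|^2+\nu\|v\|^2\le\langle B(v,v),q\rangle\le\nu\|v\|^2+\tfrac12k_B\|q\|^2|v|^2 .
\]
Gronwall's lemma gives (i), and with it uniqueness.

(ii) By \eqref{eq:B2}, problem \eqref{eq:u} describes the zero set of a continuous quadratic map $\cX_T\times\cH\times\Omega_T\to L^2(0,T;\cV')\times\cH$. Its derivative in $u$ is $v\mapsto(\dot v+\cL v+2B(q,v),\,v(0))$. This is an isomorphism, by the same energy estimate and Galerkin argument. The implicit function theorem shows that $S_T$ is $C^1$.

Now take a bounded sequence of initial values and a convergent sequence of paths. The solutions of \eqref{eq:u} are bounded in $\cX_T$. By the Aubin--Lions lemma, a subsequence converges in $L^2(0,T;\cH)$, and a further subsequence converges in $\cH$ at some time $s<T$. Continuity of $S_{T-s}$ gives convergence at time $T$.

(iii) For integers $m\ge0$ we have
\[
\|B(q,q)\|_{m-1}\le C\|q\|_{W^{m,4}}\|\nabla\psi^q\|_{W^{m,4}}\le C\|q\|_{m-1}^{1/2}\,\|q\|_m\,\|q\|_{m+1}^{1/2}.
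\]
By Young's inequality, the Galerkin approximations satisfy
\[
\tfrac{d}{dt}\|u\|_m^2+\nu\|u\|_{m+1}^2\le C\big(1+\|u\|_{m-1}^2\big)\big(1+\|u\|_m^2\big)^2 .
\]
The uniform Gronwall lemma turns bounds in $L^\infty_{\rm loc}\bH^{m-1}\cap L^2_{\rm loc}\bH^m$ on $(0,T]$ into the same bounds with $m+1$ in place of $m$. They hold for $m=0$, hence for all $m$. Equation \eqref{eq:u} then shows that $u$, and therefore $\dot u$, is continuous in every $\bH^m$.
\end{proof}

It follows that $q(t)=S_t(x,W)$ is a Feller Markov process on $\cH$. We write $P_t(x,\cdot)$ for its transition probabilities, $\cP_t$ for its semigroup, $\cP_t^*$ for the action on measures, and $S=S_1$. We also need the adjoint of the linearised equation.

\begin{lemma}\label{lem:adj}
Let $x,\zeta\in\cH$ and $w\in\Omega$, and let $q=u+w$ be the solution. There is a weakly continuous $z:[0,1]\to\cH$, with $z\in L^2(0,1;\cV)$ and $z(1)=\zeta$, such that for each $\xi\in\cV$ the function $\langle\xi,z\rangle$ is absolutely continuous and
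\begin{equation}\label{eq:adj}
\tfrac{d}{dt}\langle\xi,z\rangle=\langle\cL\xi+2B(q,\xi),z\rangle .
\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\langle D_wS(x,w)h,\zeta\rangle=\int_0^1\langle\dot h,z\rangle\,dt$ for every $h\in\Omega$ of class $C^1$;
\item $\int_0^{1-\delta}\big(|[u]_\delta|^2+|[z]_\delta|^2\big)\,dt=o(\delta)$ as $\delta\to0$;
\item if $f$ and $w$ are smooth in space, then $z\in C^1((0,1);\bH^m)$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:B1}, the Galerkin approximations of \eqref{eq:adj} satisfy $-\frac{d}{dt}|z|^2+\nu\|z\|^2\le C\|q\|^2|z|^2$. We take $z$ to be a weak limit in $L^\infty(0,1;\cH)\cap L^2(0,1;\cV)$.

(i) We have $D_wS(x,w)h=\eta(1)$, where $\eta\in\cX_1$ solves $\dot\eta+\cL\eta+2B(q,\eta)=\dot h$ with $\eta(0)=0$. If $\Pi_n$ is the projection on the Fourier modes $|k|\le n$, then
\[
\tfrac{d}{dt}\langle\Pi_n\eta,z\rangle=\langle\dot\eta,\Pi_nz\rangle+\langle\cL\Pi_n\eta+2B(q,\Pi_n\eta),z\rangle .
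\]
Integrate in time and let $n\to\infty$, using \eqref{eq:B2}.

(ii) Integrate \eqref{eq:adj} over $[t,t+\delta]$ with the fixed vector $\xi=[z]_\delta(t)$. Since $|q|$ and $|z|$ are bounded, \eqref{eq:B2} gives
\[
|[z]_\delta(t)|^2\le C\int_0^\delta\|z(t+s)\|\Big(\|[z]_\delta(t)\|+\|q(t+s)\|^{1/2}\|[z]_\delta(t)\|^{1/2}\Big)ds .
\]
By H\"older's inequality, the integral over $t$ is at most $C\delta(\epsilon_\delta+\epsilon_\delta^{1/2})$, where $\epsilon_\delta$ is the norm of $[z]_\delta$ in $L^2(0,1-\delta;\cV)$. Translations are continuous in $L^2$, so $\epsilon_\delta\to0$. For $u$ we argue in the same way, starting from $|[u]_\delta(t)|^2=\int_0^\delta\langle\dot u(t+s),[u]_\delta(t)\rangle\,ds$.

(iii) The function $\rho=\tA^{-1}z$ solves $\dot\rho=-\nu\Delta\rho+R(t)\rho$. By Theorem~\ref{thm:sol}(iii), the operator $R(t):\bH^m\to\bH^{m-1}$ is bounded and continuous in $t\in(0,1)$, for every $m$. So the Galerkin approximations satisfy $-\frac{d}{dt}\|\rho\|_m^2+\nu\|\rho\|_{m+1}^2\le C\|\rho\|_m^2$ locally in $(0,1)$. We conclude by induction on $m$ as before.
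\end{proof}

\section{Methodology}\label{sec:method}

The strategy of this section is taken from \cite{KNS,LLL,LL}. The compact derivative in the initial condition is approximately cancelled by a finite dimensional shift of the noise, and large states are handled by a weight. The criterion of \cite{LL} yields some small H\"older exponent and a different weight. We therefore include a short proof of a version which gives the semimetric of \cite{CBK} with prescribed parameters. It chooses the shift at random from a finite list, so that only the Cameron--Martin theorem is needed.

\subsection{Basic definitions and notation}

In this section $(\cH,|\cdot|)$ is any separable Hilbert space. A \emph{semimetric} is a symmetric lower semicontinuous function $d\ge0$ on $\cH\times\cH$ that vanishes exactly on the diagonal. We write $W_d(\mu_1,\mu_2)$ for the infimum of $\int d\,d\pi$ over all couplings $\pi$ of $\mu_1$ and $\mu_2$. For any such $\pi$, convexity \cite[Theorem~4.8]{Villani} gives
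\begin{equation}\label{eq:convex}
W_d(\cP_t^*\mu_1,\cP_t^*\mu_2)\le\int W_d\big(P_t(x,\cdot),P_t(y,\cdot)\big)\,\pi(dx,dy).
\end{equation}
If $d\le1$, gluing with a maximal coupling gives
\begin{equation}\label{eq:glue}
W_d(\mu_1,\mu_2)\le W_d(\mu_1,\mu_3)+d_{TV}(\mu_3,\mu_2).
\end{equation}
For $\alpha\in(0,\frac12]$, $\upsilon>0$ and $\Lambda\ge1$ we set, as in \cite{CBK},
\begin{equation}\label{eq:dist}
\begin{gathered}
\theta(x,y)=|x-y|^{2\alpha}e^{\alpha\upsilon|x|^2},\qquad d_\Lambda(x,y)=\min\{\Lambda\theta(x,y),\Lambda\theta(y,x),1\},\\
\td(x,y)^2=d_\Lambda(x,y)\big(1+|x|^2+|y|^2\big).
\end{gathered}
\end{equation}
Different values of $\Lambda$ give comparable semimetrics. The seminorm $\|\varphi\|_{\td}$ is the supremum of $|\varphi(x)-\varphi(y)|/\td(x,y)$ over $x\ne y$.

\subsection{The generalised Harris theorem}

\begin{theorem}[{\cite[Theorem~4.8]{HMS}}]\label{thm:harris}
Let $V\ge0$ be continuous, with $\cP_tV\le e^{-\gamma_1t}V+K_V$ for all $t\ge0$ and some $\gamma_1,K_V>0$. Let $d\le1$ be a semimetric and $T>\gamma_1^{-1}\log8$. Suppose that for some $\varrho<1$,
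\begin{enumerate}[label=(\roman*)]
\item $W_d(P_T(x,\cdot),P_T(y,\cdot))\le\varrho\,d(x,y)$ whenever $d(x,y)<1$;
\item $W_d(P_T(x,\cdot),P_T(y,\cdot))\le\varrho$ whenever $V(x),V(y)\le4K_V$.
\end{enumerate}
Then there is at most one invariant probability measure. Moreover, with $\td(x,y)^2=d(x,y)(1+V(x)+V(y))$, there is $t_*>0$ such that $W_{\td}(\cP_{t_*}^*\mu_1,\cP_{t_*}^*\mu_2)\le\frac12W_{\td}(\mu_1,\mu_2)$ for all probability measures $\mu_1,\mu_2$.
\end{theorem}

\subsection{Framework for SPDEs}

Let $X(t,x)=S_t(x,W)$ be a Feller Markov process on $\cH$ with continuous paths. Here $W$, $\Omega$ and $\bP$ are as in Section~\ref{sec:model}, and $S=S_1$.

\paragraph{Assumption H.}
\begin{itemize}
\item[\textbf{H1}] The map $S:\cH\times\Omega\to\cH$ is $C^1$, and it sends the product of a bounded set and a compact set to a relatively compact set.
\item[\textbf{H2}] There are $\gamma_1,K_V>0$ with $\E|X(t,x)|^2\le e^{-\gamma_1t}|x|^2+K_V$ for all $t\ge0$. There are also $p>1$, $c>0$, $C_0\ge1$ and random variables $\Gamma_t(x)\ge e^{\alpha\upsilon|X(t,x)|^2}$ such that, for $t\le1$ and all $x,y$,
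\begin{gather*}
\theta\big(X(t,x),X(t,y)\big)\le\Gamma_t(x)\,|x-y|^{2\alpha},\\
\big(\E\,\Gamma_t(x)^p\big)^{1/p}\le C_0\exp\big(\alpha\upsilon e^{-ct}|x|^2\big).
\end{gather*}
\item[\textbf{H3}] For every $x$ and $\bP$-almost every $w$, the operator $D_wS(x,w)$ has dense range.
\item[\textbf{H4}] $P_1(x,O)>0$ for every $x$ and every nonempty open set $O$.
\end{itemize}

\begin{theorem}\label{thm:abstract}
Under Assumption~H there is a unique invariant probability measure $\mu_*$. It has full support and a finite second moment. For every $\Lambda\ge1$ there are $C,\gamma>0$ such that
\begin{equation}\label{eq:gap}
W_{\td}(\cP_t^*\mu_1,\cP_t^*\mu_2)\le Ce^{-\gamma t}\,W_{\td}(\mu_1,\mu_2)
\end{equation}
for all $t\ge0$ and all probability measures $\mu_1,\mu_2$.
\end{theorem}

The proof rests on the following coupling estimate.

\begin{lemma}\label{lem:couple}
Assume H1--H3. For every compact $\cK\subset\cH$ and every $\varepsilon>0$, all sufficiently large $\Lambda$ satisfy
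\[
W_{d_\Lambda}\big(P_1(x,\cdot),P_1(y,\cdot)\big)\le\varepsilon\Lambda|x-y|^{2\alpha}\qquad\text{for all }x\in\cK,\ y\in\cH .
\]
\end{lemma}

\begin{proof}
By compactness it suffices to treat $x$ in some neighbourhood of a given point $\bar x$. Let $\eta>0$. By H3 and inner regularity, there is a compact $\Omega'\subset\Omega$ with $\bP(\Omega')\ge1-\eta$ on which $D_wS(\bar x,\cdot)$ has dense range.

Let $\bar w\in\Omega'$. The operator $D_xS(\bar x,\bar w)$ is compact, being the derivative of a compact map. The image of the Cameron--Martin space $\mathcal U$ under $D_wS(\bar x,\bar w)$ is dense. Hence $D_xS(\bar x,\bar w)$ is approximated in norm by its projections on finite dimensional subspaces of this image. This gives a bounded finite rank operator $R:\cH\to\mathcal U$ such that
\begin{equation}\label{eq:cancel}
\|D_xS(x,w)+D_wS(x,w)R\|_{\cH\to\cH}<\eta
\end{equation}
at $(\bar x,\bar w)$. By continuity, there is $s\in(0,1)$ such that \eqref{eq:cancel} holds whenever $|x-\bar x|<3s$ and $\|w-\bar w\|_\Omega<3s$.

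Cover $\Omega'$ by finitely many of these balls, with centres $w_i$, radii $s_i$ and operators $R_i$, $1\le i\le n$. Choose Lipschitz functions $\chi_0,\dots,\chi_n\ge0$ on $\Omega$ with sum one, such that $\chi_0=0$ on $\Omega'$ and, for $i\ge1$, $\chi_i(w)=0$ if $\|w-w_i\|_\Omega\ge2s_i$. Put $R_0=0$. Let $|x-\bar x|<\delta$ and $|x-y|<\delta$, where $\delta=\min_{i\ge1}s_i/(1+\|R_i\|_{\cH\to\Omega})$, and put $g_i=R_i(y-x)$. Let $I$ be a random index which, given $W$, equals $i$ with probability $\chi_i(W)$. Define $\tilde W=W+g_I$.

If $I\ne0$, then \eqref{eq:cancel} and the mean value inequality give $|S(y,\tilde W)-S(x,W)|\le\eta|x-y|$. If $I=0$, which has probability at most $\eta$, then $\tilde W=W$. By H2 and H\"older's inequality,
\[
\E\,\theta\big(S(x,W),S(y,\tilde W)\big)\le C_0e^{\alpha\upsilon(|\bar x|+1)^2}\big(\eta^{2\alpha}+\eta^{1-1/p}\big)|x-y|^{2\alpha}.
\]
We take $\eta$ so small at the outset that this is at most $\frac\varepsilon2|x-y|^{2\alpha}$.

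The law of $\tilde W$ has density $\sum_i\chi_i(w-g_i)D_i(w)$ with respect to $\bP$, where $D_i$ is the Cameron--Martin density of the shift by $g_i$. Since $\E(D_i-1)^2=\exp(\|g_i\|_{\mathcal U}^2)-1$, we get
\[
d_{TV}(\Law\tilde W,\bP)\le\sum_i\big(\E|D_i-1|+\operatorname{Lip}(\chi_i)\|g_i\|_\Omega\big)\le C_1|x-y|,
\]
with $C_1$ independent of $x$, $y$ and $\Lambda$. By \eqref{eq:glue} and $2\alpha\le1$,
\[
W_{d_\Lambda}\big(P_1(x,\cdot),P_1(y,\cdot)\big)\le\big(\tfrac\varepsilon2\Lambda+C_1\big)|x-y|^{2\alpha}.
\]
This proves the claim for $|x-y|<\delta$ once $\varepsilon\Lambda\ge2C_1$. For $|x-y|\ge\delta$ the claim is trivial once $\varepsilon\Lambda\delta^{2\alpha}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
For each $R$, the family $\{P_t(x,\cdot):|x|\le R,\ t\ge1\}$ is tight. Indeed, $X(t-1,x)$ is bounded in probability by H2, and H1 applies to the last unit of time. The Krylov--Bogoliubov argument therefore gives an invariant measure $\mu_*$ with finite second moment. It has full support by H4. We now check the hypotheses of Theorem~\ref{thm:harris} with $V(x)=|x|^2$ and $d=d_\Lambda$. Note that H2, applied to $(x,y)$ and to $(y,x)$, gives
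\begin{equation}\label{eq:sync}
\E\,d_\Lambda\big(X(t,x),X(t,y)\big)\le C_0\,d_\Lambda(x,y),\qquad t\le1 .
\end{equation}

\paragraph{(i) The semimetric $d_\Lambda$ is contracting.}
Let $\cK$, $\varepsilon$ and $\Lambda$ be as in Lemma~\ref{lem:couple}. We use the same noise during $[0,1]$. During $[1,2]$ we use Lemma~\ref{lem:couple} if $X(1,x)\in\cK$, and \eqref{eq:sync} otherwise. By \eqref{eq:convex}, H2 and H\"older's inequality,
\[
W_{d_\Lambda}\big(P_2(x,\cdot),P_2(y,\cdot)\big)\le\Lambda\theta(x,y)\cdot C_0e^{-c'|x|^2}\big(\varepsilon+C_0P_1(x,\cK^c)^{1-1/p}\big),
\]
where $c'=\alpha\upsilon(1-e^{-c})>0$. Take $\varepsilon=1/(4C_0)$, and take $R$ with $2C_0^2e^{-c'R^2}\le\frac12$. By tightness, choose $\cK$ such that $C_0^2P_1(x,\cK^c)^{1-1/p}\le\frac14$ for $|x|\le R$. Finally fix $\Lambda$. The right hand side is then at most $\frac12\Lambda\theta(x,y)$ for all $x,y$. Exchanging $x$ and $y$, we obtain condition (i) for $T=2$ with $\varrho=\frac12$. In particular $\cP_2^*$ does not increase $W_{d_\Lambda}$, so (i) holds for every positive even integer $T$. We fix such a $T>\gamma_1^{-1}\log8$.

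\paragraph{(ii) The sublevel set of $V$ is small.}
Let $O$ be an open ball about $0$ such that $d_\Lambda\le\frac12$ on $O\times O$. Choose a compact set $\cK'$ with $P_{T-1}(x,\cK')\ge\frac12$ whenever $V(x)\le4K_V$. The function $P_1(\cdot,O)$ is lower semicontinuous and positive, so it has a positive minimum on $\cK'$. Hence $P_T(x,O)\ge\pi_0>0$ on $\{V\le4K_V\}$. The independent coupling gives (ii) with $\varrho=1-\pi_0^2/2$.

\medskip
Theorem~\ref{thm:harris} now gives uniqueness and a contraction at some time $t_*$. By \eqref{eq:sync}, H2 and the Cauchy--Schwarz inequality, $\E\,\td(X(t,x),X(t,y))\le C\td(x,y)$ for $t\le1$. Together with \eqref{eq:convex}, this gives \eqref{eq:gap} for all $t$. Changing $\Lambda$ only changes $C$.
\end{proof}

\section{Spectral gap for the stochastic multi--layer QG model}\label{sec:gap}

We return to the setting of Section~\ref{sec:model} and put $\sigma=h_1\|Q\|_{L^2\to L^2}$.

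\begin{theorem}\label{thm:main}
Let $N\ge2$, $\nu>0$, $r\ge0$, $\beta\in\R$ and $f\in\bH^{-2}$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $Q$ is trace class on $L^2$ and Condition~F holds;
\item either $N=2$, or $f$ and almost every path of $W$ are smooth in space.
\end{enumerate}
Then \eqref{eq:QG} has a unique invariant probability measure $\mu_*$ on $\cH=\bH^{-1}$, and the support of $\mu_*$ is $\cH$. Let $\td$ be given by \eqref{eq:dist}, with any $\Lambda\ge1$ and any $\alpha\in(0,\frac12]$ and $\upsilon>0$ such that
\begin{equation}\label{eq:range}
2\upsilon(\nu-\sigma\alpha\upsilon)>k_B .
\end{equation}
Then there are $C,\gamma>0$ for which \eqref{eq:gap} holds. In particular, for all $t\ge0$, $x,y\in\cH$ and $\varphi$ with $\|\varphi\|_{\td}<\infty$,
\begin{gather*}
W_{\td}\big(P_t(x,\cdot),P_t(y,\cdot)\big)\le Ce^{-\gamma t}\td(x,y),\qquad
W_{\td}\big(P_t(x,\cdot),\mu_*\big)\le C(1+|x|)e^{-\gamma t},\\
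\Big\|\cP_t\varphi-\int\varphi\,d\mu_*\Big\|_{\td}\le Ce^{-\gamma t}\|\varphi\|_{\td}.
\end{gather*}
\end{theorem}

Condition \eqref{eq:range} restricts only the semimetric and can always be met. For example, take $\upsilon=k_B/\nu$ and any $\alpha\le\frac12$ with $\alpha<\nu^2/(2\sigma k_B)$.

We prepare the proof with two algebraic lemmas. Each is used twice, once for H3 and once for H4. Let $\cT$ be the space of real trigonometric polynomials with zero mean. If $g,\xi\in\cT$ are regarded as top layer states, then $B(g,\xi)$ is again a top layer state in $\cT$. Write $k\wedge l=k_1l_2-k_2l_1$. Since $J(e_k,e_l)=-(k\wedge l)e_{k+l}$,
\begin{equation}\label{eq:triad}
2B(e_k,e_l)=\big(c_1(k)-c_1(l)\big)(k\wedge l)\,e_{k+l}.
\end{equation}
By Lemma~\ref{lem:green}, this vanishes exactly when $|k|=|l|$ or $k\wedge l=0$. In particular $B(g,g)=0$ for every plane wave $g$.

\begin{lemma}\label{lem:top}
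Assume Condition~F. If a linear subspace $\cE\subset\cT$ contains $\cG$ and satisfies $B(g,\cE)\subset\cE$ for all $g\in\cG$, then $\cE=\cT$.
\end{lemma}

\begin{proof}
Let $\cZ=-\cZ$ be the set of $k$ for which $e_k$ lies in the complexification of $\cE$.

In case (b), $\cZ$ contains $\cZ_0$. By \eqref{eq:triad}, it contains $k+l$ whenever $k\in\cZ$, $l\in\cZ_0$, $|k|\ne|l|$ and $k\wedge l\ne0$. It is proved in \cite[Section~4]{HM06} (see also \cite[Section~3.1]{MP}) that under (b) every such set contains $\Z^2\setminus\{0\}$.

In case (a), put $a=(1,0)$, $b=(1,1)$ and $g=\cos(b\cdot\x+\vartheta)$. The other sign is treated by reflecting the lattice. By \eqref{eq:triad}, the map $B(e_{-a},B(e_a,\cdot))$ sends $e_b$ to a nonzero multiple of itself. It sends $e_{-b}$ to zero, because $|a-b|=|a|$. Applying it to $g$ shows that $b\in\cZ$. Formula \eqref{eq:triad} also gives two rules for $k\in\cZ$:
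\begin{itemize}
\item[(R1)] if $k_2\ne0$ and $|k|\ne1$, then $k\pm a\in\cZ$;
\item[(R2)] if $k_1\ne k_2$, $|k|^2\ne2$ and one of $k\pm b$ lies in $\cZ$, then so does the other.
\end{itemize}
Starting from $b$, (R1) gives $(n,1)$ for all $n\ge0$. Since $(-1,0)\in\cZ$, (R2) at $(0,1)$ gives $(1,2)$, and (R1) then gives the whole row $k_2=2$. Inductively, for $m\ge2$, (R2) at $(1,m)$ gives $(2,m+1)$, and (R1) gives the row $k_2=m+1$. Next, (R2) at $(n+1,2)$ gives $(n,1)$ for $n<0$. Finally, (R2) at $(n+1,1)$ gives $(n,0)$ for $n\ge1$. The remaining points follow from $\cZ=-\cZ$.
\end{proof}

The second lemma concerns the lower layers. Let $\mathfrak a$ be the space of families $Z=(\phi_j,\chi_j)_{j=2}^N$ with entries in $\cT$. We regard $Z$ as the affine vector field
\[
Z(v)_1=0,\qquad Z(v)_j=J(\phi_j,v_j)+\chi_j\quad(j\ge2),
\]
and call it \emph{constant} if all $\phi_j$ vanish. The space $\mathfrak a$ is a Lie algebra under
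\begin{equation}\label{eq:bracket}
[Z,Z']=\big(J(\phi_j,\phi_j'),\ J(\phi_j,\chi_j')-J(\phi_j',\chi_j)\big)_{j=2}^N .
\end{equation}
A top layer state $\xi\in\cT$ acts on the lower layers through $Y_\xi=(\psi_j^\xi,L_j\psi_j^\xi)_{j=2}^N\in\mathfrak a$, in the sense that
\begin{equation}\label{eq:Y}
\big(\cL\xi+2B(\xi,v)\big)_j=Y_\xi(v)_j,\qquad j\ge2 .
\end{equation}
We use the same formulas when the entries are merely smooth.

\begin{lemma}\label{lem:lower}
Assume Condition~F. Let $\mathfrak m\subset\mathfrak a$ be a linear subspace which contains $Y_\xi$ for all $\xi\in\cT$ and satisfies $[Y_g,\mathfrak m]\subset\mathfrak m$ for all $g\in\cG$. Then $\mathfrak m$ contains every constant field.
\end{lemma}

\begin{proof}
We complexify. By Condition~F there are $a,b$ with $a\wedge b\ne0$ such that $\cG$ contains $\cos(a\cdot\x)$, $\sin(a\cdot\x)$ and some $g=\cos(b\cdot\x+\vartheta)$. Let $E_{j,k}$ be the constant field which equals $e_k$ in layer $j$ and zero in the other layers. We have $L_je_k=-\ell_j(k)e_k$, where
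\[
\ell_j(k)=\nu|k|^4+r\delta_{jN}|k|^2-\mathrm i\beta k_1 .
\]

Suppose first that $a\wedge k\ne0$. Let $\mathfrak a_k$ be the space of fields $(s_je_k,t_je_k)_{j=2}^N$, with coordinates $(s_j,t_j)\in\mathbb C^2$. By \eqref{eq:bracket}, $[Y_{e_a},\cdot]$ maps $\mathfrak a_k$ to $\mathfrak a_{k+a}$ according to
\[
(s_j,t_j)\mapsto(a\wedge k)\,c_j(a)\,\big(s_j,\ t_j-\ell_j(a)s_j\big).
\]
Therefore $\Theta=[Y_{e_{-a}},[Y_{e_a},\cdot]]$ maps $\mathfrak a_k$ to itself, and acts in layer $j$ by the matrix
\begin{equation}\label{eq:jordan}
\mu_j\begin{pmatrix}1&0\\-2\operatorname{Re}\ell_j(a)&1\end{pmatrix},\qquad \mu_j=-(a\wedge k)^2c_j(a)^2 .
\end{equation}
By Lemma~\ref{lem:green}, the numbers $\mu_2,\dots,\mu_N$ are nonzero and distinct. The off-diagonal entry is nonzero because $\nu>0$. The field $Y_{e_k}\in\mathfrak m$ has $s_j=-c_j(k)\ne0$ for every $j$. It follows that
\[
(\Theta-\mu_j)\prod_{i\ge2,\ i\ne j}(\Theta-\mu_i)^2\,Y_{e_k}
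\]
is a nonzero multiple of $E_{j,k}$. Since $\Theta$ preserves $\mathfrak m$, we get $E_{j,k}\in\mathfrak m$.

Now let $k\ne0$ be parallel to $a$. The first part applies to $k-b$ and $k-2b$. The field $[Y_g,E_{j,k-b}]\in\mathfrak m$ is a combination of $E_{j,k-2b}$ and $E_{j,k}$, and the coefficient of the latter is $\frac12e^{\mathrm i\vartheta}c_j(b)(b\wedge k)\ne0$. So $E_{j,k}\in\mathfrak m$ in this case too.
\end{proof}

Separating directions by the eigenvalues of an iterated bracket is a familiar device; see \cite{BPS} for its use on Galerkin truncations of the Navier--Stokes equations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify Assumption~H and apply Theorem~\ref{thm:abstract}. The three final estimates then follow from \eqref{eq:gap}, the second moment of $\mu_*$, and the inequality $|\int\varphi\,d\mu_1-\int\varphi\,d\mu_2|\le\|\varphi\|_{\td}W_{\td}(\mu_1,\mu_2)$.

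\paragraph{Proof of H1.} This is Theorem~\ref{thm:sol}(ii).

\paragraph{Proof of H2.}
By It\^o's formula and Young's inequality, for every $\varepsilon>0$,
\[
d|q|^2\le\big(-(2\nu-\varepsilon)\|q\|^2+C_\varepsilon\big)\,dt+dM,\qquad dM=-2h_1(\psi_1,dW)_{L^2}.
\]
The quadratic variation satisfies $d\langle M\rangle\le4\sigma\|q\|^2dt$. Taking $\varepsilon=\nu$ and localising gives the first part of H2, with $\gamma_1=\nu/a_0$.

By Theorem~\ref{thm:sol}(i), the pathwise bound in H2 holds with
\[
\Gamma_t(x)=\exp\Big(\alpha\upsilon|q(t)|^2+\alpha k_B\int_0^t\|q\|^2ds\Big).
\]
By \eqref{eq:range} we can choose $p>1$ and $c,\varepsilon>0$ such that
\[
\upsilon e^{-c}\big(2\nu-\varepsilon-ca_0-2\sigma p\alpha\upsilon\big)\ge k_B .
\]
Fix $t\le1$, and put $\kappa(s)=p\alpha\upsilon e^{-c(t-s)}$ and $\tilde M=\int_0^\cdot\kappa\,dM$. The product rule for $\kappa|q|^2$ gives
\[
\kappa(t)|q(t)|^2+\int_0^t\kappa\,(2\nu-\varepsilon-ca_0-2\sigma\kappa)\|q\|^2ds\le\kappa(0)|x|^2+C+\tilde M_t-\tfrac12\langle\tilde M\rangle_t .
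\]
The left hand side is at least $p\log\Gamma_t(x)$. Since $\E\exp(\tilde M_t-\frac12\langle\tilde M\rangle_t)\le1$, the moment bound follows.

\paragraph{Proof of H3.}
Fix $x\in\cH$ and $w\in\Omega_*$, with $w$ smooth in space if $N\ge3$. Let $\zeta$ be orthogonal to the range of $D_wS(x,w)$. Let $z$ be as in Lemma~\ref{lem:adj} and put $\rho=\tA^{-1}z$, so that $\langle v,z\rangle=(v,\rho)$. We show that $\rho(t)=0$ for almost every $t$. Weak continuity then gives $\zeta=z(1)=0$.

\medskip\noindent\emph{Step 1: the top layer.}
Let $\cE$ be the space of $\xi\in\cT$ such that $\langle\xi,z(t)\rangle=0$ for all $t$. It contains $\cG$ by Lemma~\ref{lem:adj}(i). If $\xi\in\cE$, then \eqref{eq:adj} gives
\begin{equation}\label{eq:first}
\langle\cL\xi+2B(\xi,q(t)),z(t)\rangle=0\qquad\text{for almost every }t .
\end{equation}
Take the increment of \eqref{eq:first} between $t$ and $t+\delta$, and insert $q=u+w$:
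\begin{multline*}
2\langle B(\xi,[w]_\delta(t)),z(t)\rangle=-2\langle B(\xi,[u]_\delta(t)),z(t)\rangle\\
-\langle\cL\xi+2B(\xi,q(t+\delta)),[z]_\delta(t)\rangle .
\end{multline*}
By \eqref{eq:B4}, the right hand side is bounded in absolute value by
\[
C_\xi\Big(|[u]_\delta(t)|\,\|z(t)\|+\big(1+\|q(t+\delta)\|\big)\,|[z]_\delta(t)|\Big).
\]
The integral of this bound over $t$ is $o(\delta^{1/2})$, by Lemma~\ref{lem:adj}(ii). Again by \eqref{eq:B4}, there is a bounded measurable $b:[0,1]\to L^2$ with $(b(t),g)_{L^2}=\langle B(\xi,g),z(t)\rangle$ for all $g\in L^2$. Lemma~\ref{lem:rough} gives $b(t)\perp U$ for almost every $t$. By weak continuity of $z$, it follows that $B(g,\xi)\in\cE$ for all $g\in\cG$.

Lemma~\ref{lem:top} now gives $\cE=\cT$, that is, $\rho_1\equiv0$. In view of \eqref{eq:Y}, identity \eqref{eq:first} becomes
\begin{equation}\label{eq:second}
\big(Y_\xi(q(t)),\rho(t)\big)=0\qquad\text{for all }\xi\in\cT .
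\end{equation}
This holds outside a single null set of times, since $\cT$ has a countable basis.

\medskip\noindent\emph{Step 2: the case $N=2$.}
Fix $t$ such that \eqref{eq:second} holds and $q(t),z(t)\in\cV$. Then $q_2\in L^2$ and $\rho_2\in H^2$. Since $c_2(k)\ne0$ for all $k$, the function $\phi=\psi_2^\xi$ runs through all of $\cT$. So \eqref{eq:second} says that
\[
\int\Big(\nu\Delta\phi\,\Delta\rho_2+r\nabla\phi\cdot\nabla\rho_2-\beta\rho_2\,\partial_1\phi+q_2\,J(\phi,\rho_2)\Big)d\x=0\qquad\text{for all }\phi\in\cT .
\]
The left hand side is continuous in $\phi\in H^2$, so we may take $\phi=\rho_2$. The last two terms then vanish, leaving $\nu\|\Delta\rho_2\|_{L^2}^2+r\|\nabla\rho_2\|_{L^2}^2=0$. Hence $\rho_2(t)=0$.

\medskip\noindent\emph{Step 3: the case $N\ge3$.}
Now $u$ and $\rho$ belong to $C^1((0,1);\bH^m)$ for all $m$. Let
\[
\mathfrak m=\big\{Z\in\mathfrak a:\ \big(Z(u(t)),\rho(t)\big)=0\text{ for all }t\in(0,1)\big\}.
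\]
Since $q$ and $u$ agree in the lower layers, \eqref{eq:second} shows that $\mathfrak m$ contains every $Y_\xi$. Let $Z=(\phi_j,\chi_j)\in\mathfrak m$. Differentiating in time and using \eqref{eq:adj}, we get
\begin{equation}\label{eq:third}
0=\sum_{j\ge2}h_j\int\rho_j\,J(\phi_j,\dot u_j)\,d\x+\big(\cL Z(u)+2B(u+w,Z(u)),\rho\big).
\end{equation}
For $j\ge2$ we have
\[
\dot u_j=\big(f-\cL u-B(u,u)\big)_j-Y_w(u)_j,\qquad 2B(w,Z(u))_j=J\big(\psi_j^w,Z(u)_j\big).
\]
Since $\rho_1=0$, the terms of \eqref{eq:third} that contain $w$ explicitly add up to
\[
\sum_{j\ge2}h_j\int\rho_j\Big(J\big(\psi_j^w,J(\phi_j,u_j)+\chi_j\big)-J\big(\phi_j,J(\psi_j^w,u_j)+L_j\psi_j^w\big)\Big)d\x .
\]
By the Jacobi identity for $J$, this equals $([Y_w,Z](u),\rho)$. The other terms form a function $A\in C^1(0,1)$.

Integrating by parts, we find $b\in C^1((0,1);L^2)$ such that $([Y_g,Z](u(t)),\rho(t))=(b(t),g)_{L^2}$ for all smooth $g$. Thus $A(t)+(b(t),w(t))_{L^2}=0$, and so
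\[
(b(t),[w]_\delta(t))_{L^2}=-[A]_\delta(t)-([b]_\delta(t),w(t+\delta))_{L^2}=O(\delta),
\]
uniformly on each compact subinterval of $(0,1)$. Apply Lemma~\ref{lem:rough} to $b$ times the indicator function of such an interval. By continuity, $b(t)\perp U$ for all $t\in(0,1)$. In other words, $[Y_g,Z]\in\mathfrak m$ for all $g\in\cG$. By Lemma~\ref{lem:lower}, $\mathfrak m$ contains all constant fields, so $\rho_j\equiv0$ for all $j\ge2$.

\paragraph{Proof of H4.}
We use the method of Agrachev and Sarychev \cite{AS}, in the scaling form due to Glatt-Holtz, Herzog and Mattingly \cite{GHM}, who also used commutators of limiting flows for the Boussinesq system.

Write $x\reach y$ if for every $\varepsilon>0$ there are $t\in(0,\varepsilon)$ and $w\in\Omega_t$ with $|S_t(x,w)-y|<\varepsilon$. The set $\{y:x\reach y\}$ is closed in $\cH$. Controls can be concatenated, and $S_t$ is continuous in the initial value. So the relation is transitive, and for the same reasons
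\begin{equation}\label{eq:concat}
x\reach x_\delta,\quad S_\delta(x_\delta,0)\reach y_\delta\ \text{ for all }\delta>0,\quad \lim_{\delta\to0}y_\delta=y\qquad\Longrightarrow\qquad x\reach y .
\end{equation}

\medskip\noindent\emph{Step 1: the top layer.}
Let $x\in\cH$ and $\xi,\eta\in\cT$. Let $q_\delta$ solve $\dot q+\cL q+B(q,q)=f+\delta^{-1}\eta$ with initial value $x+\delta^{-1/2}\xi$. We claim that
\begin{equation}\label{eq:scale}
q_\delta(\delta)-\delta^{-1/2}\xi\to x+\eta-B(\xi,\xi)\qquad\text{in $\cH$ as }\delta\to0 .
\end{equation}
Put $\bar q(t)=\delta^{-1/2}\xi+\frac t\delta(\eta-B(\xi,\xi))$ and $v=q_\delta-\bar q$. Then $v(0)=x$ and
\[
\dot v+\cL v+B(v,v)+2B(\bar q,v)=f+F,\qquad F=\delta^{-1}B(\xi,\xi)-B(\bar q,\bar q)-\cL\bar q .
\]
On $[0,\delta]$, both $\bar q$ and $F$ are $O(\delta^{-1/2})$ in every Sobolev norm. By \eqref{eq:B1} and \eqref{eq:B3}, $\frac{d}{dt}|v|^2\le C\delta^{-1/2}(1+|v|^2)$. Hence $|v|$ stays bounded and $\limsup_{\delta\to0}|v(\delta)|\le|x|$. For smooth $\varphi$, \eqref{eq:B3} also gives $|\frac{d}{dt}\langle v,\varphi\rangle|\le C_\varphi\delta^{-1/2}$, so $v(\delta)\to x$ weakly. The two facts give $v(\delta)\to x$ strongly, which is \eqref{eq:scale}.

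Let $\cE$ be the set of $\xi\in\cT$ such that $x\reach x+s\xi$ for all $x\in\cH$ and $s\in\R$. It is a linear space. It contains $\cG$, by \eqref{eq:scale} with $\xi=0$ and $\eta\in\cG$. For $\xi\in\cE$, \eqref{eq:concat} and \eqref{eq:scale} with $\eta=0$ give $x\reach x-B(\xi,\xi)$. Apply this to $\lambda g-s\xi/(2\lambda)\in\cE$, where $g\in\cG$, and let $\lambda\to\infty$. Since $B(g,g)=0$, we obtain $x\reach x+sB(g,\xi)$. Thus $\cE=\cT$ by Lemma~\ref{lem:top}. By closedness,
\begin{equation}\label{eq:topfree}
x\reach y\qquad\text{whenever $x,y\in\cH$ agree in the layers }2,\dots,N .
\end{equation}

\medskip\noindent\emph{Step 2: the induced flows.}
Let $\cV_\flat$ be the space of states in $\cV$ with zero top layer. For $Z\in\mathfrak a$, let $\Phi_Z^s$ be the flow of the transport equation $\partial_sv+Z(v)=0$ on $\cV_\flat$. It consists of isometries for $\|\cdot\|_0$. Define
\[
\mathfrak r=\{Z\in\mathfrak a:\ x\reach\Phi_Z^sx\text{ for all }x\in\cV_\flat,\ s\in\R\}.
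\]
We claim that $Y_g\in\mathfrak r$ for every plane wave $g$, whether or not it lies in $\cG$. Since $sg$ is again a plane wave, it suffices to consider $s=1$.

Let $x\in\cV_\flat$ and $v_\delta(s)=S_{\delta s}(x+\delta^{-1}g,0)-\delta^{-1}g$ for $s\in[0,1]$. Because $B(g,g)=0$,
\[
\partial_sv_\delta+\cL g+2B(g,v_\delta)=\delta\big(f-\cL v_\delta-B(v_\delta,v_\delta)\big).
\]
Take a smooth $\bar x\in\cV_\flat$, and let $\bar v$ solve $\partial_s\bar v+\cL g+2B(g,\bar v)=0$ with $\bar v(0)=\bar x$. This is a linear transport equation with smooth coefficients, perturbed by an operator which is bounded on every $\bH^m$. So $\bar v$ exists and is smooth. By \eqref{eq:Y}, its lower layers are those of $\Phi_{Y_g}^s\bar x$. By \eqref{eq:B1} and \eqref{eq:B3},
\[
\partial_s|v_\delta-\bar v|^2\le C_g|v_\delta-\bar v|^2+\delta\,C_{\bar v}\big(1+|v_\delta-\bar v|^2\big),
\]
where $C_g$ does not depend on $\bar x$. Hence $\limsup_{\delta\to0}|v_\delta(1)-\bar v(1)|^2\le e^{C_g}|x-\bar x|^2$. Letting $\bar x\to x$ in $\cV$, we see that the lower layers of $v_\delta(1)$ converge in $H^{-1}$ to those of $\Phi^1_{Y_g}x$. The claim follows from \eqref{eq:concat} and \eqref{eq:topfree}.

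\medskip\noindent\emph{Step 3: $\mathfrak r$ is a Lie subalgebra.}
To $Z=(\phi_j,\chi_j)$ associate the vector fields $\hat Z_j=\nabla^\perp\phi_j\cdot\nabla-\chi_j\partial_\tau$ on $\cD\times\R$, where $\tau$ is the last coordinate. Under this correspondence \eqref{eq:bracket} is the usual commutator. The flow of $\hat Z_j$ carries along the graph of the $j$-th layer of a solution of $\partial_sv+Z(v)=0$. Any composition of such flows has the form $(\x,\tau)\mapsto(\Psi(\x),\tau+\omega(\x))$ with $\Psi$ area preserving, and it acts on the layer by $v_j\mapsto(v_j+\omega)\circ\Psi^{-1}$.

Let $Z,Z'\in\mathfrak r$. The associated fields are smooth and independent of $\tau$. By the Lie--Trotter and commutator product formulas, the flows of $\hat Z_j+\hat Z_j'$ and $[\hat Z_j,\hat Z_j']$ are uniform limits of finite compositions of the flows of $\hat Z_j$ and $\hat Z_j'$, with the same times for every $j$. Uniform convergence of $\Psi$ and $\omega$ implies convergence of $(v_j+\omega)\circ\Psi^{-1}$ in $L^2$. This is clear for continuous $v_j$, and it extends to $v_j\in L^2$ because area is preserved. By transitivity and closedness, $Z+Z'$ and $[Z,Z']$ lie in $\mathfrak r$. Clearly so do the real multiples of $Z$.

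Plane waves span $\cT$, so Step 2 shows that Lemma~\ref{lem:lower} applies to $\mathfrak r$. Thus $\mathfrak r$ contains all constant fields, whose flows are translations. Together with \eqref{eq:topfree} and closedness, this gives
\begin{equation}\label{eq:control}
x\reach y\qquad\text{for all }x\in\cV,\ y\in\cH .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Let $x\in\cH$ and let $O$ be nonempty and open. By Theorem~\ref{thm:sol}(i) and continuity in time, there are a nonempty open set $O'$ and $t_1\in(0,1)$ such that $S_t(O',0)\subset O$ for all $t\le t_1$. Follow the solution from $x$ with $w=0$ up to a time in $(1-t_1,1)$ at which it lies in $\cV$. By \eqref{eq:control}, it can be steered from there into $O'$ before time $1$. Keep the control constant afterwards. This shows that the open set $\{w\in\Omega:S(x,w)\in O\}$ is nonempty. Since $\bP$ has full support, $P_1(x,O)>0$.
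\end{proof}

\begin{remark}[Comparison with \cite{CBK}]
For period $2\pi$, the parameters in \cite[Theorem~4.1]{CBK} are $\upsilon=k_B/(\nu-2\gamma'\Tr Q)$ and $\alpha<\min\{\frac12,2\gamma'/(\upsilon+2\gamma')\}$, with $0<2\gamma'\Tr Q<\nu$. They satisfy \eqref{eq:range}, because $\alpha\upsilon<2\gamma'$ and $\sigma\le\Tr Q$. So we obtain the contraction in every semimetric considered there.

If the first $n$ functions of the trigonometric basis are forced, as in \cite{CBK}, then Condition~F(a) holds as soon as $n\ge5$. For $n\le4$, the hypotheses of \cite{CBK} imply $\nu>2r_0$. Their results for such large viscosities apply to some noises that do not satisfy Condition~F, and in this respect they are not contained in Theorem~\ref{thm:main}. Note also that our constants $C$ and $\gamma$ come from compactness arguments and are not explicit.
\end{remark}

\begin{remark}[Number of forced modes]\label{rem:three}
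Let $\beta=0$ and $f=0$, and suppose that $U$ is spanned by two plane waves. If their wave vectors are parallel to some $k$, then the states depending only on $k\cdot\x$ form an invariant subspace. Otherwise both waves are even after a translation of the origin, and the even states form an invariant subspace. In both cases the Krylov--Bogoliubov argument gives an invariant measure on a proper closed subspace of $\cH$, so the conclusion of Theorem~\ref{thm:main} fails. Three is therefore the least number of plane waves for which the theorem holds for all parameters.
\end{remark}

\begin{remark}[Role of the dissipation]
In \cite{CBK} the dissipation in the lower layer has to overcome the instabilities of the flow, so it must be large. Here it serves to break the material conservation of potential vorticity, and any positive amount does so. This is visible in Step 2 of the proof of H3 and in the off-diagonal entry of \eqref{eq:jordan}. The $\beta$-effect drops out in both places, since it preserves the conservation of $q_j+\beta x_2$.
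\end{remark}

Two questions remain. Smoothness of the data for $N\ge3$ is used only in Step 3 of the proof of H3, and we expect that it can be dropped. We also do not know whether it is enough to force the four modes with $|k|=1$. By \eqref{eq:triad} they generate no new direction in the top layer, so a proof would have to use the interaction between the layers from the start.

\end{document}
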